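# Shift-similar overgroups of type $\mathrm{FP}_\infty$ and $\mathrm F_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallery and Zaremsky proved that every finitely generated group embeds in a finitely generated strongly shift-similar group. We prove that every countable subgroup of $\operatorname{Sym}(\mathbb N)$ is contained, with its given action, in a strongly shift-similar group of type $\mathrm{FP}_\infty$. We also prove that a finitely generated group embeds in a finitely presented shift-similar group if and only if its word problem is solvable. In that case the overgroup can be taken strongly shift-similar and of type $\mathrm F_\infty$.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. Let $s_j\colon\mathbb N\to\mathbb N\setminus\{j\}$ be the increasing bijection, and put
$$\psi_j(g)=s_{g(j)}^{-1}\,g\,s_j\qquad(g\in\operatorname{Sym}(\mathbb N)).$$
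Following Mallery and Zaremsky [MZ], a group $G\le\operatorname{Sym}(\mathbb N)$ is *shift-similar* if $\psi_j(G)\subseteq G$ for all $j$. An infinite shift-similar group contains the finitary symmetric group $\operatorname{Sym}_{\rm fin}(\mathbb N)$ [MZ, Theorem 3.12]. It is *strongly shift-similar* if the endomorphism of $G/\operatorname{Sym}_{\rm fin}(\mathbb N)$ induced by $\psi_1$ is onto. In that case the pointwise stabilizer of every finite set is isomorphic to $G$, by iterating [MZ, Lemma 3.19].

### Previously known results

The embedding theorem of [MZ, Theorem 3.28] says that every finitely generated group embeds in a finitely generated strongly shift-similar group. Mallery and Zaremsky ask which shift-similar groups are finitely presented, or of type $\mathrm F_m$, beyond the Houghton groups $H_n$ and the extensions $S_n\ltimes H_n$ [MZ, Question 5.14]. These examples are of type $\mathrm F_{n-1}$ but not $\mathrm{FP}_n$ [Br]. Bashwinger and DeBonis [BD] give further constructions, aimed at operator-algebraic properties. I know of no previous improvement of the finiteness in the embedding theorem.

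Much more is known for overgroups that need not be shift-similar. Every countable group embeds in a group of type $\mathrm{FP}_2$ (Leary [L]), and in a group of type $\mathrm{FP}_n$ for any given $n$ (Bartholdi–Mikhailov [BM]). Recent preprints of OpenAI construct a group of type $\mathrm F_\infty$ containing all finitely presented groups [O2], and prove the Boone–Higman conjecture with a simple target of type $\mathrm F_\infty$ [O1]. The latter proof establishes the following.

**Theorem O** ([O1, §§1.1–1.2 and §4]). *Every finitely generated group with solvable word problem embeds in a group $K$ with the following property.*

$(*)$ *$K$ acts faithfully and highly transitively on a countably infinite set $S$, and $K$ and the pointwise stabilizers of all finite subsets of $S$ are of type $\mathrm F_\infty$.*

None of these statements provides a shift-similar overgroup or extends a prescribed action on $\mathbb N$.

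### New results

**Theorem A.** *For every countable $\Gamma\le\operatorname{Sym}(\mathbb N)$ there is a strongly shift-similar group $G$ of type $\mathrm{FP}_\infty$ with $\Gamma\le G\le\operatorname{Sym}(\mathbb N)$.*

In particular, "finitely generated" in the conclusion of [MZ, Theorem 3.28] can be replaced by "of type $\mathrm{FP}_\infty$". There are continuum many finitely generated groups, and a countable group contains only countably many of them. Hence there are continuum many isomorphism classes of strongly shift-similar groups of type $\mathrm{FP}_\infty$.

The second theorem determines exactly when a finitely presented overgroup exists.

**Theorem B.** *For a finitely generated group $\Gamma$, the following are equivalent.*

1. *$\Gamma$ has solvable word problem.*
2. *$\Gamma$ embeds in a finitely presented shift-similar group.*
3. *$\Gamma$ embeds in a strongly shift-similar group of type $\mathrm F_\infty$.*

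Its main new ingredient is the following.

**Theorem C.** *Every group satisfying $(*)$ embeds in a strongly shift-similar group of type $\mathrm F_\infty$.*

Theorem O is used only to deduce (1)⇒(3) from Theorem C. The proofs of Theorems A and C rely on no unpublished result. At the end we also answer the strongly shift-similar case of [MZ, Question 5.13].

### Sources of ideas

Two ideas in Section 4 come from [O1, §2], where they are applied to ascending HNN extensions. These are the additivity of commuting homomorphisms, which goes back to [BDH], and the use of idempotents in characteristics 2 and 3. We prove the versions we need. The complex in Section 3 is modelled on those used for homological stability, as in [SW], and Lemma 3.4 uses Bennett's method of reversible computation [Be]. Section 5 follows the expansion-poset method of Brown [Br]; compare [BZ].

## 2. Two criteria

A *finite modification* of a partial bijection is a partial bijection whose graph differs from the given one in a finite set.

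**Lemma 2.1.** *Let $\mathcal I$ be a set of partial bijections of $\mathbb N$ that contains $s_1$ and is closed under composition, inversion and finite modification. Then the permutations of $\mathbb N$ in $\mathcal I$ form a strongly shift-similar group $G$.*

*Proof.* The group $G$ contains $\operatorname{Sym}_{\rm fin}(\mathbb N)$. Each $s_j$ is a finite modification of $s_1$, so $\psi_j(G)\subseteq G$. Given $g\in G$, extend $s_1gs_1^{-1}$ by fixing $1$. The result $g'$ lies in $G$, and $\psi_1(g')=g$. ∎

We identify posets with their order complexes.

**Lemma 2.2** (Brown's criterion). *Let $G$ act on a nonempty directed poset $\mathcal P$, preserving a strictly increasing height function $\mathcal P\to\mathbb N_0$. Suppose that:*

- *every sublevel set has finitely many orbits of chains;*
- *the stabilizer of each nonempty finite chain is of type $\mathrm F_m$ (respectively $\mathrm{FP}_m$);*
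- *$\mathcal P_{<x}$ is $(m-1)$-connected whenever $x$ has sufficiently large height.*

*Then $G$ is of type $\mathrm F_m$ (respectively $\mathrm{FP}_m$).*

*Proof.* The contractible complex $\mathcal P$ is obtained from a high sublevel set by coning off $(m-1)$-connected subcomplexes. That sublevel set is therefore $(m-1)$-connected, and [Br, Propositions 1.1 and 3.1] apply to it. ∎

## 3. The group in Theorem A

Fix a countable group $\Gamma\le\operatorname{Sym}(\mathbb N)$.

### 3.1. Admissible maps

A *space* is a set with a fixed bijection to $\mathbb N$, called its coding. We use the usual effective codings for $\mathbb N_0$ and $\mathbb Z$, for finite products and disjoint unions of spaces, for the set $X^*$ of finite lists in a space $X$, and for the vector space $\mathbb F_p[X]$ with basis $X$. "Computable" means total and computable with respect to the codings. For a map $f$, let $f^*$ denote its entrywise application to lists. We write $\langle\cdot,\cdot\rangle$ for a computable pairing bijection.

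List all computable maps $\mathbb N\to\mathbb N$ and all elements of $\Gamma$ as $f_1,f_2,\dots$. The list is not required to be effective. Define
$$\omega(\langle n,x\rangle)=f_n(x),\qquad \Omega=\mathrm{id}\times\omega^*\colon\ \mathbb N\times\mathbb N^*\to\mathbb N\times\mathbb N^*.$$
A map between spaces is *admissible* if it is a finite composite of computable maps and copies of $\Omega$.

**Lemma 3.1.**

(a) *The monoid of admissible maps $\mathbb N\to\mathbb N$ is finitely generated and contains $\Gamma$.*

(b) *If $f$ and $g$ are admissible, so are $f\times g$ and $f^*$.*

*Proof.* (a) Identify $\mathbb N\times\mathbb N^*$ with $\mathbb N$ by its coding. Consider the computable maps
$$j(x)=\langle1,x\rangle,\qquad u(\langle n,x\rangle)=\langle n+1,x\rangle,\qquad v(y)=(1,[y]),$$
and let $q$ be a computable left inverse of $v$. Then $f_n=q\,\Omega\, v\,u^{n-1}j$. So every $f_n$ is admissible, and $j,u,v,q,\Omega$ generate the monoid.

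(b) The operations $f\mapsto\mathrm{id}\times f$ and $f\mapsto f^*$ preserve composition and computability, so it suffices to apply them to $\Omega$. The map $\mathrm{id}\times\Omega$ is $\Omega$ up to a computable recoding. To apply $\Omega^*$ to a list of pairs $(a_i,l_i)$, store the $a_i$ and the lengths of the $l_i$ in one number, and concatenate the $l_i$. Then apply $\Omega$, and cut the resulting list according to the stored lengths. ∎

Call a subset of a space *admissible* if its indicator function is admissible. By (b), a computable function of finitely many admissible maps is admissible. Hence admissible sets are closed under Boolean operations and admissible preimages, and equalizers of admissible maps are admissible. Admissible maps may also be defined by cases on a finite admissible partition.

An *isomorphism* of admissible sets is a bijection such that both it and its inverse are restrictions of admissible maps. Write $\operatorname{Aut}(X)$ for the group of isomorphisms $X\to X$, and set
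$$G=\operatorname{Aut}(\mathbb N).$$
Then $\Gamma\le G$, and $G$ is strongly shift-similar by Lemma 2.1. It remains to prove that $G$ is of type $\mathrm{FP}_\infty$.

An admissible set is *large* if it is isomorphic to $\mathbb N$. An *embedding* of spaces is an admissible map $e$ with an admissible left inverse $r$. Its image $\{x:er(x)=x\}$ is admissible, and $e$ is an isomorphism onto this image.

**Lemma 3.2.**

(a) *An admissible set containing a large set is large.*

(b) *Given large sets $A_0,\dots,A_{k-1}\subseteq\mathbb N$, there are pairwise disjoint large sets $A_i'\subseteq A_i$.*

*Proof.* (a) For any admissible $B\subseteq\mathbb N$ we have
$$\mathbb N\cong(\mathbb N\times B)\sqcup(\mathbb N\times(\mathbb N\setminus B)),\qquad \mathbb N\times B\cong B\sqcup(\mathbb N\times B).$$
Thus $B\sqcup\mathbb N\cong\mathbb N$, which gives the claim.

(b) Choose embeddings $e_i\colon\mathbb N\to\mathbb N$ with images $A_i$. Put $h(x)=e_{m\bmod k}(x)$ for $2^m\le x<2^{m+1}$. Then $h$ is admissible and is injective on each of these intervals. By counting, there is a least $b(m)\in[2^m,2^{m+1})$ with
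$$h(b(m))\notin\{h(1),\dots,h(2^m-1)\}.$$
The number $b(m)$ can be computed from $m$ and $h^*([1,\dots,2^{m+1}-1])$, so $b$ is admissible. By construction, $hb$ is injective.

Each map $u_i(t)=b(kt+i)$ is an embedding, since $\lfloor\log_2u_i(t)\rfloor=kt+i$. The embeddings $e_iu_i\colon t\mapsto hb(kt+i)$ have pairwise disjoint images. ∎

Call an embedding *proper* if its image has large complement. If $e,e'\colon X\to X'$ are proper, we can combine $e'e^{-1}$ with an isomorphism between the complements. This gives
$$e'=ce\quad\text{for some }c\in\operatorname{Aut}(X').\tag{3.1}$$

### 3.2. An acyclic complex

Let $W$ be the simplicial complex whose vertices are the proper embeddings $\mathbb N\to\mathbb N$. Finitely many vertices span a simplex if their images are pairwise disjoint and the union of these images has large complement.

The group $G$ acts on $W$ by postcomposition. By (3.1), it is transitive on the ordered simplices of each dimension. Identifying the complement with $\mathbb N$ shows that the pointwise stabilizer of a simplex is isomorphic to $G$, and that its link is isomorphic to $W$.

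**Lemma 3.3.** *$W$ is acyclic, and in particular connected.*

*Proof.* We prove $\widetilde H_n(W)=0$ by induction, starting from $W\neq\varnothing$. Let $z$ be a reduced $n$-cycle with vertices $e_1,\dots,e_k$. Apply Lemma 3.2 to $\mathbb N,e_1(\mathbb N),\dots,e_k(\mathbb N)$. This gives vertices $e_1',\dots,e_k'$ that span a simplex and satisfy $e_i'(\mathbb N)\subseteq e_i(\mathbb N)$. After reparametrizing, we may assume that no $e_i'$ equals any $e_j$. By Lemma 3.2(a), $\operatorname{lk}(e_i)\subseteq\operatorname{lk}(e_i')$.

Write $z=e_1*y+z'$, where $z'$ does not involve $e_1$ and $y$ is a reduced $(n-1)$-cycle in $\operatorname{lk}(e_1)\cong W$. By induction, $y=\partial w$ with $w$ in $\operatorname{lk}(e_1)$. Then
$$e_1*y-e_1'*y=\partial(e_1'*w-e_1*w).$$
So replacing $e_1$ by $e_1'$ does not change the class of $z$. Repeating this for the other vertices moves $z$ into a single simplex, where it bounds. ∎

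For a vertex $e$ and $g\in G$, let $\varphi_e(g)$ be $ege^{-1}$ on $e(\mathbb N)$ and the identity elsewhere. Then $\varphi_e$ is an isomorphism from $G$ onto the stabilizer of any vertex with image $\mathbb N\setminus e(\mathbb N)$.

### 3.3. Finite generation

**Lemma 3.4.** *$G$ is finitely generated.*

*Proof.* Since $W$ is connected and $G$ is transitive on ordered edges, $G$ is generated by a vertex stabilizer and one more element. So it suffices to place some $\varphi_e(G)$ in a finitely generated subgroup of $G$.

Let $D=\mathbb N_0$, and let $\oplus$ be bitwise addition modulo 2. Choose a finite generating set for the monoid of admissible self-maps of $D$. For each generator $f$, (3.1) gives $U_f\in\operatorname{Aut}(D^3)$ with
$$U_f(x,y,0)=(f(x),\langle x,y\rangle,0).$$
Let $H\le\operatorname{Aut}(D^4)$ be generated by the maps $U_f\times\mathrm{id}$ together with
$$C(x,y,z,w)=(x,y,z,w\oplus x),\qquad R(x,y,z,w)=(w,y,z,x).$$

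For an arbitrary admissible $f\colon D\to D$, some product $U$ of the maps $U_{f'}\times\mathrm{id}$ satisfies $U(x,0,0,w)=(f(x),\gamma(x),0,w)$ for some function $\gamma$. Hence $T_f=U^{-1}CU\in H$ satisfies
$$T_f(x,0,0,w)=(x,0,0,w\oplus f(x)).$$
For $g\in\operatorname{Aut}(D)$, the element $h=T_{g^{-1}}RT_g\in H$ therefore preserves $A=D\times\{0\}^3$ and acts on it as $g$.

Now work in $D^4\times\mathbb Z$. For $h\in H$, let $h^+$ act as $h$ on each level $n\ge0$ and trivially on the other levels. Let $t$ raise the level by one on $A\times\mathbb Z$ and fix all other points. For $h$ as above, $h^+t(h^+)^{-1}t^{-1}$ acts as $g$ on $A\times\{0\}$ and trivially elsewhere. After identifying $D^4\times\mathbb Z$ with $\mathbb N$, the finitely generated group $\langle H^+,t\rangle$ thus contains a subgroup $\varphi_e(G)$. ∎

## 4. Proof of Theorem A

Assume that $G$ is of type $\mathrm{FP}_n$, where $n\ge1$. We prove that it is of type $\mathrm{FP}_{n+1}$. Together with Lemma 3.4, this proves the theorem.

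Choose a free $\mathbb ZG$-resolution $\varepsilon\colon P\to\mathbb Z$ with $P_0,\dots,P_n$ finitely generated. Let $\mathcal Z=\ker(P_n\to P_{n-1})$. We must show that $\mathcal Z$ is a finitely generated module.

Call an additive map $\mathcal Z\to\mathcal Z$ *small* if its image lies in a finitely generated $\mathbb ZG$-submodule of $\mathcal Z$. Put
$$\mathcal E=\operatorname{Hom}_{\mathbb Z}(\mathcal Z,\mathcal Z)/\{\text{small maps}\}.$$
This is a $G$-module under postcomposition.

For a homomorphism $\alpha\colon G\to G$, an *$\alpha$-map* is an augmentation-preserving chain map $a\colon P\to P$ with $a(gx)=\alpha(g)a(x)$. Such maps exist, and any two differ by an $\alpha$-equivariant chain homotopy $h$. On $\mathcal Z$ their difference is $\partial h$, which is small because $P_n$ is finitely generated. So restriction to $\mathcal Z$ gives a well-defined class $[\alpha]\in\mathcal E$.

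**Lemma 4.1.**

(a) *$[c\alpha c^{-1}]=c[\alpha]$ for $c\in G$.*

(b) *If $\alpha(G)$ and $\beta(G)$ commute elementwise, the pointwise product $\alpha\cdot\beta$ satisfies $[\alpha\cdot\beta]=[\alpha]+[\beta]$.*

(c) *If $[\varphi_e]=0$ for some vertex $e$ of $W$, then $\mathcal Z$ is finitely generated.*

*Proof.* (a) If $a$ is an $\alpha$-map, then $x\mapsto c\,a(x)$ is a $c\alpha c^{-1}$-map.

(b) The complex $P\otimes_{\mathbb Z}P$ is a free resolution over $G\times G$. Choose augmentation-preserving chain maps
$$\Delta\colon P\to P\otimes P,\qquad\Theta\colon P\otimes P\to P,$$
equivariant for the diagonal and for $(g,h)\mapsto\alpha(g)\beta(h)$ respectively. Pick $v\in P_0$ with $\varepsilon(v)=1$, and put
$$\Delta_1x=((1\otimes\varepsilon)\Delta x)\otimes v,\qquad \Delta_2x=v\otimes((\varepsilon\otimes1)\Delta x).$$
Then $\Theta\Delta$, $\Theta\Delta_1$ and $\Theta\Delta_2$ are an $(\alpha\cdot\beta)$-map, an $\alpha$-map and a $\beta$-map respectively.

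Let $F$ be the truncation of $P$ to degrees at most $n$. Its homology is $\mathbb Z$ in degree $0$, is $\mathcal Z$ in degree $n$, and vanishes otherwise. By the Künneth theorem,
$$(1\otimes\varepsilon,\ \varepsilon\otimes1)\colon H_n(F\otimes F)\to\mathcal Z\oplus\mathcal Z$$
is an isomorphism. For $z\in\mathcal Z$, it kills the cycle $(\Delta-\Delta_1-\Delta_2)z$. This cycle therefore lies in $\partial(F\otimes F)_{n+1}$, which is a finitely generated $\mathbb Z[G\times G]$-module independent of $z$. Hence $\Theta(\Delta-\Delta_1-\Delta_2)$ is small.

(c) Write $\varphi=\varphi_e$. Each $C_p(W)$ is induced from the orientation module of a simplex stabilizer. That stabilizer has a finite-index subgroup isomorphic to $G$ which fixes the simplex pointwise, so $C_p(W)$ is of type $\mathrm{FP}_n$. By Lemma 3.3, the modules $C_p(W)$ with $p\ge1$ resolve $M=\ker(C_0(W)\to\mathbb Z)$. A module resolved by modules of type $\mathrm{FP}_n$ is itself of type $\mathrm{FP}_n$ [Br, §1]. So $M$ has a free resolution $Q$ with $Q_0,\dots,Q_n$ finitely generated.

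The induced complex $P'=\mathbb ZG\otimes_\varphi P$ resolves $\mathbb Z[G/\varphi(G)]=C_0(W)$. Lift $M\hookrightarrow C_0(W)$ to a chain map $Q\to P'$, and let $D$ be its mapping cone. Then $D$ is a free resolution of $\mathbb Z$ containing $P'$ as a subcomplex, and $D_{n+1}=P'_{n+1}\oplus Q_n$.

Choose comparison maps $u\colon D\to P$ and $u'\colon P\to D$. The map $\mathrm{id}-uu'$ is small on $\mathcal Z$, and
$$uu'(\mathcal Z)\subseteq u\partial_D(D_{n+1})=u\partial_D(P'_{n+1})+u\partial_D(Q_n).$$
The second summand is finitely generated. The first is generated as a module by the elements $u(1\otimes z)$ with $z\in\mathcal Z$. Since $x\mapsto u(1\otimes x)$ is a $\varphi$-map and $[\varphi]=0$, these elements lie in a finitely generated submodule of $\mathcal Z$. Thus $uu'$ is small. Therefore $\mathrm{id}_{\mathcal Z}$ is small, as required. ∎

Idempotents $E,E'$ are *orthogonal* if $EE'=E'E=0$. The next fact is also contained in the proof of [O1, Lemma 2.1].

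**Lemma 4.2.** *Let $\mu$ be a function from the idempotents of $M_3(\mathbb F_p)$ to an abelian group, additive on orthogonal pairs. Then $p\mu(E_{11})=p\mu(E_{22})$.*

*Proof.* Fix a column $u$ and a row $\lambda$ with $\lambda u=1$. For a row $x$ with $xu=0$, put
$$d(x)=\mu(u\lambda)-\mu(u(\lambda-x)).$$
Let $x,y$ be linearly independent rows killing $u$, and let $u,v,w$ be the basis dual to $\lambda,x,y$. Each side of each of the following identities is a sum of pairwise orthogonal idempotents:
$$\begin{aligned}u\lambda+vx&=u(\lambda-x)+(u+v)x,\\ u\lambda+wy&=u(\lambda-y)+(u+w)y,\\ u\lambda+vx+wy&=u(\lambda-x-y)+(u+v)x+(u+w)y.\end{aligned}$$
Applying $\mu$ gives $d(x+y)=d(x)+d(y)$. Since $x$ and $y+kx$ are independent for every $k$, we obtain $d(y)=d(y+px)=d(y)+p\,d(x)$. So $p\,d(x)=0$.

Thus, subject to $\lambda u=1$, the value $p\mu(u\lambda)$ is unchanged when $\lambda$ varies with $u$ fixed. Applying this to $E\mapsto\mu(E^{\mathsf T})$ shows that it is also unchanged when $u$ varies with $\lambda$ fixed. Let $b_1,b_2$ be the first two standard columns, and let $\lambda=(1,1,0)$. Passing through $E_{11},\ b_1\lambda,\ b_2\lambda,\ E_{22}$ proves the lemma. ∎

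A *$G$-space* is a space $X$ with a homomorphism $G\to\operatorname{Aut}(X)$. For a proper embedding $e\colon X\to\mathbb N$, define $\varphi_{X,e}\colon G\to G$ by transporting the action along $e$ and extending by the identity. By Lemma 4.1(a),
$$c[\varphi_{X,e}]=[\varphi_{X,ce}]\qquad(c\in G).\tag{4.1}$$

**Proposition 4.3.** *For every $G$-space $X$, the class $[\varphi_{X,e}]$ is independent of $e$.*

*Proof.* Fix $p\in\{2,3\}$ and put $V=\mathbb F_p[X]$. The linear extension to $V$ of $g\in G$ is admissible: write a vector as a list of basis elements, apply $g^*$, and add up.

Identify $\mathbb N$ computably with $V^3\sqcup O$, where $O$ is a copy of $\mathbb N$. For an idempotent $E\in M_3(\mathbb F_p)$, define a homomorphism $\alpha_E\colon G\to G$ by
$$\alpha_E(g)=g\otimes E+1\otimes(1-E)\quad\text{on }V^3=V\otimes\mathbb F_p^3,\qquad\alpha_E(g)=\mathrm{id}\quad\text{on }O.$$
If $E,E'$ are orthogonal, then $\alpha_E$ and $\alpha_{E'}$ have commuting images and $\alpha_{E+E'}=\alpha_E\cdot\alpha_{E'}$. Put $\alpha_i=\alpha_{E_{ii}}$; this acts only on the $i$th coordinate of $V^3$. Lemmas 4.1(b) and 4.2 give $p[\alpha_1]=p[\alpha_2]$.

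Let $e_0(x)=(x,0,0)$ for $x\in X$, and let $B=V^3\setminus e_0(X)$. Then $\alpha_1=\varphi_{X,e_0}\cdot\beta$, where $\beta$ acts as $\alpha_1$ on $B$ and trivially elsewhere. Hence
$$p[\varphi_{X,e_0}]=p[\alpha_2]-p[\beta].\tag{4.2}$$
Both $\beta(G)$ and $\alpha_2(G)$ are supported in $B$, the latter because $G$ fixes $0\in V$.

Choose a proper embedding $e_1\colon X\to O$. Let $c\in G$ exchange $e_0(x)$ with $e_1(x)$ for every $x$, and fix all other points. It fixes $B$ pointwise, so it centralizes $\alpha_2(G)$ and $\beta(G)$. By Lemma 4.1(a), it fixes the right side of (4.2). By (4.1),
$$p[\varphi_{X,e_0}]=p[\varphi_{X,e_1}].$$

Identify the proper embeddings $X\to\mathbb N$ with the vertices of $W$, using the coding of $X$. Then $(e_0,e_1)$ is an ordered edge. By (4.1) and transitivity on ordered edges, the same equality holds along every edge. As $W$ is connected, $p[\varphi_{X,e}]$ is independent of $e$. This holds for both $p=2$ and $p=3$, and subtraction finishes the proof. ∎

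Write $[X]$ for this common class. It depends only on the isomorphism class of the $G$-space $X$. Lemma 4.1(b) gives $[X\sqcup X']=[X]+[X']$.

Take $X=\mathbb N$ with its natural action, and $X'=\mathbb N\times\mathbb N$ with $G$ acting on the first coordinate. Then $X'\cong X\sqcup X'$, so $[X]=0$. This says that $[\varphi_e]=0$. By Lemma 4.1(c), $G$ is of type $\mathrm{FP}_{n+1}$, and Theorem A follows. ∎

## 5. Proof of Theorem C

Let $K$ act on $S$ as in $(*)$. We construct a group of piecewise-defined permutations of a set $X$. We then enumerate $X$ so that the successor map is piecewise, and finally prove that the group is of type $\mathrm F_\infty$. The notation of this section is independent of Sections 3 and 4.

### 5.1. Boxes and piecewise maps

Let $Y=S\times\mathbb N_0$, with $K$ acting on the first coordinate. For $s\in S$, let $t_s\colon Y\to Y$ send $(s,i)$ to $(s,i+1)$ and fix the other rays pointwise.

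Fix distinct $s',s''\in S$. Extend $t_{s'}t_{s''}^{-1}$ to a permutation $b$ of $Y$ by setting $b(s'',0)=(s',0)$. The group $\langle K,b\rangle$ is transitive on $Y$. Let $a_1,\dots,a_r$ be a list consisting of $b^{\pm1}$ and a finite symmetric generating set of $K$. In particular $r\ge2$.

We use three coordinate sets, each with a monoid of injections and certain partitions called *splits*:

| Set | Monoid | Splits |
|---|---|---|
| $Y$ | generated by $K$ and all $t_s$ | $\{(s,0)\}\sqcup t_sY$, for $s\in S$ |
| $T=\{1,\dots,r\}^*$ | the maps $w\mapsto uw$ | $\{\varnothing\}\sqcup1T\sqcup\dots\sqcup rT$ |
| $L=\mathbb N_0$ | the maps $n\mapsto n+m$, $m\ge0$ | $\{0\}\sqcup(1+L)$ |

The images of the maps in the first monoid are the sets $\{(s,i):i\ge m(s)\}$, where $m\colon S\to\mathbb N_0$ has finite support.

A *type* is a subset $J\subseteq\{Y,T,L\}$. Let $B_J$ be the product of the members of $J$, so that $B_\varnothing$ is a point. Put $K_J=K$ if $Y\in J$, and $K_J=1$ otherwise.

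For $J\subseteq J'$, a *standard map* $B_J\to B_{J'}$ acts by an element of the relevant monoid in each coordinate of $J$, and is constant in the other coordinates. Its image is a *box of type $J$*. Standard maps are closed under composition. A box determines its type, and determines its standard map up to precomposition by $K_J$. A nonempty intersection of two boxes is a box. For $e$ standard, the boxes inside $e(B_J)$ are exactly the images of the boxes in $B_J$. In a finite disjoint union of sets $B_J$, a box means a box in one summand.

A *split* of $B_J$ is obtained by splitting one coordinate $Z\in J$. It has one box of type $J\setminus\{Z\}$. It also has one box of type $J$ if $Z\ne T$, and $r$ boxes of type $J$ if $Z=T$. Splits of an arbitrary box are defined by transport along a standard map. A partition of a disjoint union of sets $B_J$ is *hierarchical* if it arises from the summands by finitely many successive splits.

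Two facts follow by inspecting each coordinate:

- Every box belongs to some hierarchical partition.
- A split of a box induces on each sub-box either the trivial partition or a split.

By the second fact and induction, the restriction of a hierarchical partition to any box is obtained from that box by splits. Together with the first fact, this gives the following.

**(H)** *The common refinement of two hierarchical partitions is hierarchical. Every finite partition $\Pi$ into boxes has a hierarchical refinement, and every such refinement is obtained from $\Pi$ by splits.*

In particular, the finite unions of boxes form a Boolean algebra. A bijection $f$ between finite unions of boxes is *piecewise* if its domain has a finite partition into boxes $e(B_J)$ such that $e$ and $fe$ are standard. Piecewise bijections are closed under composition and inversion. Since points are boxes, they are also closed under finite modification. Each $a_i$ is piecewise.

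Put
$$D=T\times L\times\{0,\dots,r\},\qquad X=Y\times D\times\{+,-\}.$$
Thus $X$ is a disjoint union of $2(r+1)$ copies of $Y\times T\times L$. Let $G$ be the group of piecewise permutations of $X$. It contains $K$, acting on the coordinate $Y$.

### 5.2. A piecewise successor map

**Proposition 5.1.** *There is an enumeration $x_1,x_2,\dots$ of $X$, without repetition, such that $x_n\mapsto x_{n+1}$ is piecewise. Under this identification of $X$ with $\mathbb N$, the group $G$ is strongly shift-similar.*

*Proof.* We first enumerate $D$ by depth-first searches of increasing depth. Define
$$f(w,n,i)=\begin{cases}((i+1)w,\ n-1,\ 0)&i<r,\ n>0,\\ (w,\ 0,\ i+1)&i<r,\ n=0,\\ (w',\ n+1,\ j)&i=r,\ w=jw',\\ (\varnothing,\ n+1,\ 0)&i=r,\ w=\varnothing.\end{cases}$$
By induction on $n$, the iterates starting at $(w,n,0)$ run once through all triples $(uw,n-|u|,i)$ with $|u|\le n$, ending at $(w,n,r)$. Taking $w=\varnothing$ and using the last rule shows that $d_k=f^{k-1}(\varnothing,0,0)$, for $k\ge1$, lists $D$ without repetition.

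For $d=(j_1\cdots j_l,n,i)$ put $a_d=a_{j_1}\cdots a_{j_l}$. Define an injection of $Y\times D$ by
$$F(y,d)=(a_{f(d)}a_d^{-1}y,\ f(d)).$$
In the four cases above, $a_{f(d)}a_d^{-1}$ equals $a_{i+1}$, $1$, $a_j^{-1}$ and $1$ respectively. So $F$ is piecewise. It partitions $Y\times D$ into the rays
$$\big((a_{d_k}y,d_k)\big)_{k\ge1}\qquad(y\in Y).$$

Fix $y_0\in Y$ and put $M=\{y_0\}\times D$. Every ray meets $M$ infinitely often. Indeed, some word in the $a_i$ sends $y$ to $y_0$, and this word is the first coordinate of infinitely many elements of $D$.

Cut every ray immediately after each visit to $M$. This partitions $Y\times D$ into finite segments, with exactly one segment ending at each point $(y_0,d_k)$. The set of initial points of the segments is $I=(Y\times\{d_1\})\cup F(M)$, which is a finite union of boxes. Define
$$\sigma(z,-)=\begin{cases}(F^{-1}z,-)&z\notin I,\\(z,+)&z\in I,\end{cases}\qquad \sigma(z,+)=\begin{cases}(Fz,+)&z\notin M,\\((y_0,f(d)),-)&z=(y_0,d).\end{cases}$$
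Starting from $((y_0,d_k),-)$, the map $\sigma$ traverses the $k$th segment backwards with sign $-$, then forwards with sign $+$, and then moves to $((y_0,d_{k+1}),-)$. So the forward orbit of $((y_0,d_1),-)$ lists $X$ without repetition. The formulas show that $\sigma$ is piecewise. Lemma 2.1 gives the last assertion. ∎

### 5.3. The expansion poset

A *chart of type $J$* is a piecewise injection $B_J\to X$, taken up to precomposition by $K_J$. Let $\mathcal P$ be the set of finite sets $x$ of charts whose images partition $X$. Write $|x|$ for the number of charts in $x$, and $n_J(x)$ for the number of type $J$.

A *simple expansion* replaces a chart $[f]$ of type $J$ by $[fe_1],\dots,[fe_q]$, where the $e_i$ are standard maps whose images form a split of $B_J$. The reverse operation is a *merger*. Any charts of $x$ whose types match those of a split can be merged, by defining $f$ separately on the boxes of that split. Write $x\le y$ if $y$ is obtained from $x$ by simple expansions. The group $G$ acts on the poset $\mathcal P$ by postcomposition.

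Choose representatives $f_i\colon B_{J_i}\to X$ for the charts of $x$. By (H), they identify $\mathcal P_{\ge x}$ with the poset of hierarchical partitions of $\bigsqcup_iB_{J_i}$, ordered by refinement. In particular, $\mathcal P_{\ge x}$ has finite intervals and has joins, given by common refinement.

The poset $\mathcal P$ is directed. To see this, let $o\in\mathcal P$ consist of the inclusions of the summands of $X$. By (H), any $x$ can be expanded until its charts are standard maps into $X$. By (H) again, it can then be expanded to an element of $\mathcal P_{\ge o}$, where joins exist.

No expansion decreases any $n_J$. The only simple expansions that change $n_{\{Y,T,L\}}$ or $n_{\{Y,L\}}$ are the $T$-splits of charts of type $\{Y,T,L\}$. These increase the two numbers by $r-1$ and $1$ respectively. By directedness, every $x\in\mathcal P$ satisfies
$$n_{\{Y,T,L\}}(x)-(r-1)\,n_{\{Y,L\}}(x)=2(r+1).\tag{5.1}$$

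**Lemma 5.2.** *For each $h$, the set $\{x:|x|\le h\}$ has finitely many $G$-orbits of chains. Stabilizers of nonempty finite chains are of type $\mathrm F_\infty$.*

*Proof.* Two elements with the same numbers $n_J$ lie in the same orbit, by matching their charts. The stabilizer of $x$ is $\prod_JK_J\wr\operatorname{Sym}(n_J(x))$. It contains $K_x=\prod_iK_{J_i}$ with finite index.

A chain $x=x_0<\dots<x_q$ with $|x_q|\le h$ arises from a sequence of at most $h$ splits in $\bigsqcup_iB_{J_i}$. It is specified by one of finitely many combinatorial patterns, together with, for each $i$, the list of rays $s\in S$ used in $Y$-splits inside $B_{J_i}$. Since $K$ has finitely many orbits on each $S^l$, there are finitely many orbits of chains.

Let $S_i$ be the finite set of rays used inside $B_{J_i}$. It is determined by $x_q$: it consists of those $s$ for which some box of $x_q$ in $B_{J_i}$ has as its $Y$-coordinate a single point on the ray $s$. Hence the stabilizer of the chain in $K_x$ preserves every $S_i$. Conversely, an element of $K_x$ that fixes every $S_i$ pointwise fixes the chain. So the stabilizer contains, with finite index, a finite product of pointwise stabilizers in $K$ of finite sets. It is of type $\mathrm F_\infty$ by $(*)$. ∎

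Fix $k\ge0$, and put $c=(r+1)^{k+2}$ and $m=2c+1$.

**Lemma 5.3.** *If $y<x$ and $|x|-|y|>c$, then the open interval $(y,x)$ is $k$-connected.*

*Proof.* Cover $(y,x)$ by the intervals $[a,x)$, where $a\le x$ ranges over the simple expansions of $y$. An intersection of these intervals is a cone if the join of the corresponding $a$'s is less than $x$, and is empty otherwise.

The join of at most $k+2$ simple expansions has at most $|y|+c$ charts, so it is less than $x$. The nerve of the cover is thus nonempty and contains the full $(k+1)$-skeleton of the simplex on its vertices. The nerve lemma gives the claim. ∎

Let
$$\mathcal P'=\{x\in\mathcal P: n_J(x)\ge m\text{ for all }J\}.$$
Repeated splitting produces arbitrarily many charts of every type, so $\mathcal P'$ is nonempty. It is $G$-invariant and upward closed, and hence directed.

**Lemma 5.4.** *If $x\in\mathcal P'$ and $|x|$ is sufficiently large, then $\Lambda=\mathcal P'_{<x}$ is $k$-connected.*

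*Proof.* **Step 1.** We find a set $\Sigma$ of $m$ mergers of $x$, using pairwise disjoint sets of charts, such that every number $n_J$ which they decrease satisfies $n_J(x)\ge(r+2)m$.

Suppose first that $n_J(x)\ge(r+2)m$ for some $J$ not containing both $Y$ and $L$. Choose $Z\in\{Y,L\}\setminus J$. Pair $m$ charts of type $J$ with $m$ charts of type $J\cup\{Z\}$, and merge each pair. Only $n_J$ decreases.

Otherwise, since $|x|$ is large, (5.1) forces both $n_{\{Y,T,L\}}(x)$ and $n_{\{Y,L\}}(x)$ to be at least $(r+2)m$. Take $m$ disjoint mergers in the coordinate $T$, each using $r$ charts of the first type and one of the second.

**Step 2.** Put $\Lambda_0=\{y\in\Lambda:|x|-|y|\le c\}$. This set is nonempty, since it contains the result of any one merger in $\Sigma$. Add the remaining elements $y$ of $\Lambda$ in order of decreasing $|y|$. Each is attached by coning off $(y,x)$, which lies in $\mathcal P'$ and is $k$-connected by Lemma 5.3. So the pair $(\Lambda,\Lambda_0)$ is $(k+1)$-connected. It now suffices to show that the inclusion $\Lambda_0\to\Lambda$ is null-homotopic.

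**Step 3.** Let $y\in\Lambda_0$. Each chart of $y\setminus x$ is divided into at least two charts of $x$, so $|x\setminus y|\le2c$. Let $\Sigma(y)$ be the set of mergers in $\Sigma$ all of whose input charts belong to $y$. It is nonempty because $m>2c$. Moreover, $y\le y'$ implies $\Sigma(y)\subseteq\Sigma(y')$.

For $\varnothing\ne\tau\subseteq\Sigma(y)$, let $y_\tau$ be obtained from $y$ by performing the mergers in $\tau$. Any number $n_J$ decreased by these mergers remains at least $(r+2)m-2c-rm\ge m$. Hence $y_\tau\in\Lambda$. Likewise $x_\tau\in\Lambda$ for every nonempty $\tau\subseteq\Sigma$.

Let $\mathcal R$ be the set of pairs $(y,\tau)$ with $y\in\Lambda_0$ and $\varnothing\ne\tau\subseteq\Sigma(y)$, ordered by
$$(y,\tau)\le(y',\tau')\iff y\le y'\text{ and }\tau\supseteq\tau'.$$
Let $\pi\colon\mathcal R\to\Lambda_0$ be the projection. Each fibre $\pi^{-1}((\Lambda_0)_{\le y})$ is contractible, by the comparisons of order-preserving maps
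$$(y',\tau)\le(y,\tau)\ge(y,\Sigma(y)).$$
By Quillen's fibre lemma [Q, Proposition 1.6], $\pi$ is a homotopy equivalence. Finally,
$$y\ \ge\ y_\tau\ \le\ x_\tau\ \ge\ x_\Sigma$$
are comparisons between order-preserving maps $\mathcal R\to\Lambda$, and the last map is constant. So the composite $\mathcal R\to\Lambda_0\to\Lambda$ is null-homotopic, and hence so is the inclusion. ∎

Apply Lemma 2.2 to $\mathcal P'$ with height $|x|$, using Lemmas 5.2 and 5.4. It shows that $G$ is of type $\mathrm F_{k+1}$. Since $k$ is arbitrary, $G$ is of type $\mathrm F_\infty$. Together with Proposition 5.1, this proves Theorem C. ∎

## 6. Proof of Theorem B

The implication (1)⇒(3) follows from Theorems O and C, and (3)⇒(2) is immediate.

For (2)⇒(1), we use Kuznetsov's classical argument for simple groups. Let $G$ be a finitely presented shift-similar group. We may assume that $G$ is infinite, so that it contains $\operatorname{Sym}_{\rm fin}(\mathbb N)$ as a normal subgroup with trivial centralizer. Every nontrivial normal subgroup of $G$ therefore meets $\operatorname{Sym}_{\rm fin}(\mathbb N)$ nontrivially. Hence it contains the finitary alternating group, and in particular the cycle $z=(1\,2\,3)$.

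Thus a word $w$ is nontrivial in $G$ exactly when $z=1$ in the finitely presented group $G/\langle\!\langle w\rangle\!\rangle$. So both the trivial words and the nontrivial words are recursively enumerable. It follows that $G$ has solvable word problem, and so do its finitely generated subgroups. ∎

## 7. The associated Houghton-like groups

The finiteness properties in Theorems A and B pass to all the Houghton-like groups $H_n(G)$ of [MZ, Definition 4.1]. The following proposition answers the last part of [MZ, Question 5.13].

**Proposition 7.1.** *If $G$ is strongly shift-similar and of type $\mathrm F_m$ (respectively $\mathrm{FP}_m$), then $H_n(G)$ has the same finiteness property for every $n\ge1$.*

*Proof.* Consider tuples $(A_1,\dots,A_n)$ of pairwise disjoint subsets of $\{1,\dots,n\}\times\mathbb N$, where $A_i$ differs from the $i$th ray in a finite set. Order them by reverse inclusion. Taking intersections shows that this poset is directed. The height of a tuple is the number of points outside $\bigcup_iA_i$.

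The Houghton group $H_n\le H_n(G)$ is transitive on the tuples of each height. Take a tuple of height $h$ with each $A_i$ inside the $i$th ray, and identify $A_i$ increasingly with $\mathbb N$. An element of the stabilizer acts on each $A_i$ as an element of $H_1(G)$, which equals $G$ by [MZ, Proposition 5.3]. So the stabilizer is $\operatorname{Sym}(h)\times G^n$.

The group $G$ is highly transitive, and its pointwise stabilizers of finite sets are isomorphic to $G$. Hence each sublevel set has finitely many orbits of chains, and each chain stabilizer contains a copy of $G^n$ with finite index.

The elements below a tuple of height $h$ are obtained by assigning some of its $h$ missing points to the sets $A_i$. They form the face poset of a join of $h$ nonempty discrete sets, which is $(h-2)$-connected. Lemma 2.2 now applies. ∎

## References

[BD] E. Bashwinger and P. DeBonis, *Property Gamma and McDuff factors from shift-similar and Houghton-like groups*, arXiv:2611.09227.

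[BDH] G. Baumslag, E. Dyer and A. Heller, *The topology of discrete groups*, J. Pure Appl. Algebra 16 (1980), 1–47.

[Be] C. H. Bennett, *Logical reversibility of computation*, IBM J. Res. Develop. 17 (1973), 525–532.

[BM] L. Bartholdi and R. Mikhailov, *Every countable group embeds in a group of type $\mathrm{FP}_n$*, arXiv:2609.37562.

[Br] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.

[BZ] J. Belk and M. C. B. Zaremsky, *Twisted Brin–Thompson groups*, Geom. Topol. 26 (2022), 1189–1223.

[L] I. J. Leary, *Subgroups of almost finitely presented groups*, Math. Ann. 372 (2018), 1383–1391.

[MZ] B. Mallery and M. C. B. Zaremsky, *Houghton-like groups from "shift-similar" groups*, arXiv:2202.00822.

[O1] OpenAI, *Simple $F_\infty$ overgroups of groups with decidable word problem*, preprint, 23 September 2026, github.com/openai/math.

[O2] OpenAI, *A universal group of type $F_\infty$*, preprint, 23 September 2026, github.com/openai/math.

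[Q] D. Quillen, *Homotopy properties of the poset of nontrivial $p$-subgroups of a group*, Adv. Math. 28 (1978), 101–128.

[SW] M. Szymik and N. Wahl, *The homology of the Higman–Thompson groups*, Invent. Math. 216 (2019), 445–518.
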